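\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\title{Biwhitening Sparse Count Matrices:\\ the Marchenko--Pastur Law and its Edges\\ under Observable Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biwhitening estimates the rank of the mean of a Poisson matrix. It rescales the rows and columns by factors computed from the data, and thresholds the spectrum at the upper Marchenko--Pastur (MP) edge. The original guarantee requires the Poisson parameters to be comparable with one another and to grow faster than $\log n$. We replace both hypotheses by conditions that can be checked on the rescaled data. For an arbitrary nonnegative parameter matrix, the biwhitened noise obeys the MP law once each count and each entry carries a vanishing share of its row and column. If the parameter matrix also has low rank and the rescaled data have a spectral gap, both extreme eigenvalues converge to the MP edges. These conditions contain no logarithm of the dimension. For comparable parameters of any rank, we deduce that biwhitening is valid as soon as every row and column has $(1+\epsilon)\log n$ expected counts in total. This threshold is optimal, including its constant.
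\end{abstract}

\section{Introduction}
To choose the number of principal components of a count matrix, one must know how far the spectrum of its noise extends. We study this question in the model
\begin{equation}\label{eq:model}
Y=X+\cE,\qquad Y_{ij}\sim\operatorname{Poisson}(X_{ij})\ \text{independently},
\end{equation}
where $X$ is a nonnegative $m\times n$ matrix of rank $r$. Throughout, $m\le n$, $n\to\infty$ and $m/n\to\gamma\in(0,1]$, and the dependence on $n$ is usually suppressed. We write $F_\gamma$ for the Marchenko--Pastur (MP) distribution function with ratio $\gamma$ and unit variance. Its support is $[\beta_-,\beta_+]$, where $\beta_\pm=(1\pm\sqrt\gamma)^2$.

\subsection{Biwhitening and its known guarantees}
The \textit{biwhitening} procedure of Landa, Zhang and Kluger~\cite{LZK} finds positive vectors $\hat{\mathbf u},\hat{\mathbf v}$ with
\begin{equation}\label{eq:scaling}
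\sum_{j=1}^n\hat u_i^2Y_{ij}\hat v_j^2=n,\qquad \sum_{i=1}^m\hat u_i^2Y_{ij}\hat v_j^2=m
\end{equation}
for all $i$ and $j$. Let $D(\cdot)$ denote a diagonal matrix, and put
\[
\hat Y=D(\hat{\mathbf u})YD(\hat{\mathbf v}),\qquad \hat\cE=D(\hat{\mathbf u})\cE D(\hat{\mathbf v}),\qquad \hat\Sigma=n^{-1}\hat\cE\hat\cE^T .
\]
The rank is estimated by the number $\hat r_\varepsilon$ of eigenvalues of $n^{-1}\hat Y\hat Y^T$ above $(1+\sqrt{m/n})^2+\varepsilon$. The main result of~\cite{LZK} (Theorems 2 and 5 of the arXiv version) assumes
\begin{equation}\label{eq:old}
c(\log n)^{1+\epsilon}\le\max_{i,j}X_{ij}\le C\min_{i,j}X_{ij}.
\end{equation}
It shows that the empirical spectral distribution $F_{\hat\Sigma}$ converges to $F_\gamma$ and that the largest eigenvalue $\lambda_1\{\hat\Sigma\}$ converges to $\beta_+$. The proof uses~\cite{Landa} to show that $(\hat{\mathbf u},\hat{\mathbf v})$ is uniformly close to the deterministic pair $(\mathbf u,\mathbf v)$ that solves~\eqref{eq:scaling} for $X$.

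Duan, Lyu and Powell~\cite{DLP} recently proved uniform concentration of scaling factors for sub-exponential entries that may vanish, together with spectral results for the fluctuations of the rescaled matrix. For the margins in~\eqref{eq:scaling} they still require comparable means. Their stability estimate also needs every two rows to overlap, which excludes Poisson parameters below $n^{-1/2}$. Other data-driven equalizers, which do not use the Poisson structure, are analyzed in~\cite{LK,BRINE} under bounds on the variances and higher moments of the noise.

\subsection{Sparse counts}
Condition~\eqref{eq:old} makes all entries of $Y$ positive with high probability, whereas most entries of a typical single-cell or document--term matrix are zero. Sparsity is a real obstacle to comparison with deterministic factors. When a row has $O(\log n)$ expected counts, some row sums differ from their means by a constant factor, and so do the scaling factors. Moreover, deterministic normalization can itself fail. The centered adjacency matrix of an Erd\H{o}s--R\'enyi graph has outliers when the mean degree is $b\log n$ with $b<1/(\log4-1)\approx2.59$~\cite{ADK,TY}.

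Normalization by the observed degrees is known to help. It restores the correct order of the norm~\cite{HKP,LLV}, and the normalized Laplacian obeys the semicircle law whenever the mean degree diverges~\cite{CCZ}. For biwhitening we need the exact constant in the norm, and each scaling factor depends on the whole matrix.

\subsection{Our approach and contributions}
We analyze the data-dependent scaling directly. The exact identities~\eqref{eq:scaling} take over the role usually played by concentration of the degrees. This gives three results.
\begin{enumerate}
\item The MP law holds for \textit{every} $X$, provided one observable quantity is small (Theorem~\ref{thm:bulk}).
\item Both spectral edges are correct, and the rank is not overestimated, if in addition an observable spectral gap is not too small and $X$ has low rank in a weak sense (Theorem~\ref{thm:edge}). The entries of $X$ may vanish and may range over arbitrarily many scales.
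\item The lower bound in~\eqref{eq:old} can be reduced by a factor larger than $n$, down to the threshold at which empty rows or columns appear (Theorem~\ref{thm:threshold}).
\end{enumerate}

Several ingredients are classical. Theorem~\ref{thm:bulk} combines Poisson integration by parts~\cite{LP} with Foster's theorem on effective resistances~\cite{Foster}. Theorem~\ref{thm:edge} uses the cavity method and the matrix polynomial of the Ihara--Bass formula, which underlies the norm bounds of~\cite{BBK}. The use of a spectral gap to stabilize matrix scaling appears in~\cite{KLR}. The main new step is a cavity argument for the power series of the Ihara--Bass resolvent, carried out in a norm that is insensitive to the dependence of the scaling factors on any one row or column.

Section~\ref{sec:results} states the results, and Section~\ref{sec:discussion} lists what remains open. All proofs of the theorems are in the appendices.

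\section{Main results}\label{sec:results}
\subsection{The MP law for an arbitrary parameter matrix}
Call $Y$ \textit{scalable} if the bipartite graph of its nonzero entries is connected and~\eqref{eq:scaling} has a positive solution. The products $\hat u_i\hat v_j$ are then unique~\cite[Appendix A]{LZK}. Let $s_2\{\cdot\}$ denote the second largest singular value, and define
\begin{equation}\label{eq:obs}
\hat\kappa=\max_{i,j}\frac{\hat u_i^2(1+Y_{ij})\hat v_j^2}{\sqrt{mn}},\qquad
\hat\alpha=1-\frac{s_2\{D(\hat{\mathbf u})^2YD(\hat{\mathbf v})^2\}}{\sqrt{mn}} .
\end{equation}
If $Y$ is not scalable, set $\hat\kappa=\infty$ and $\hat\alpha=0$. Up to a constant, $\hat\kappa$ is the largest share of a sum in~\eqref{eq:scaling} that is due to one entry, or would be due to one more count. The number $\hat\alpha$ is the spectral gap of the scaled data. Both are computed from $Y$ alone.

\begin{thm}[MP law]\label{thm:bulk}
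Let $X$ be arbitrary and let $\kappa_n\to0$. For every $\varepsilon>0$,
\[
\Pr\Big\{\hat\kappa\le\kappa_n\ \text{ and }\ \sup_x|F_{\hat\Sigma}(x)-F_\gamma(x)|>\varepsilon\Big\}\longrightarrow0 .
\]
\end{thm}

Appendix~\ref{app:bulk} contains the proof. In this generality the scaling factors can be very sensitive to individual counts. Foster's theorem shows that the total sensitivity, summed over all counts, is nevertheless $O(n)$.

\subsection{The spectral edges and rank estimation}
For $X\ne0$, define the \textit{scaled stable rank}
\[
r_*=\sup_{\mathbf x,\mathbf y>0}\frac{\|D(\mathbf x)XD(\mathbf y)\|_F^2}{\|D(\mathbf x)XD(\mathbf y)\|^2},
\]
where $\|\cdot\|$ is the operator norm. Clearly $1\le r_*\le r$. Both norms are monotone on nonnegative matrices, so $r_*\le C^2\operatorname{rank}\{X'\}$ whenever $0\le X'\le X\le CX'$ entrywise. In particular, $r_*\le C^2$ under~\eqref{eq:old}, whatever the rank of $X$.

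\begin{thm}[Limits of the extreme eigenvalues]\label{thm:edge}
Let $\kappa_n\to0$, and suppose that $r_*\le\kappa_n^{-o(1)}$ and $\alpha_n\ge\kappa_n^{o(1)}$. For every $\varepsilon>0$,
\[
\Pr\Big\{\hat\kappa\le\kappa_n,\ \ \hat\alpha\ge\alpha_n,\ \text{ and }\ |\lambda_1\{\hat\Sigma\}-\beta_+|+|\lambda_m\{\hat\Sigma\}-\beta_-|>\varepsilon\Big\}\longrightarrow0 .
\]
Consequently, $\Pr\{\hat\kappa\le\kappa_n,\ \hat\alpha\ge\alpha_n,\ \hat r_\varepsilon>r\}\to0$.
\end{thm}

This is proved in Appendix~\ref{app:edge}. For bounded rank and a gap bounded away from zero, $\hat\kappa$ may tend to zero arbitrarily slowly. Neither theorem assumes that its observable conditions are likely to hold. Each bounds the probability that the conditions hold while the conclusion fails.

Smallness of $\hat\kappa$ and some restriction on $r_*$ are both needed. Let $m=n$ be a multiple of $k$, and let $P$ have entries $1/(2n)$, increased by $1/(2k)$ on the diagonal $k\times k$ blocks. Take $X=tP$. As $t\to\infty$ with $n$ fixed, $\hat\kappa\to1/(2k)+1/(2n)$ and, for $k<n$, $\hat\alpha\to1/2$. Also $n^{-1/2}\hat\cE$ converges in law to a matrix of independent centered Gaussians with variances $P_{ij}$. Now let $t$ grow sufficiently fast with $n$. For $k=1$, the diagonal Gaussians push a positive fraction of the spectrum above $\beta_+$. For $k\to\infty$ with $k=o(\log n)$ we have $\hat\kappa\to0$, but the largest entry alone gives $\lambda_1\{\hat\Sigma\}\ge c\log n/k\to\infty$.

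\subsection{The optimal sparsity threshold}
We next give conditions on $X$ alone under which the observable conditions hold.

\begin{thm}[Biwhitening down to the connectivity threshold]\label{thm:threshold}
Let $X$ be positive. Suppose that one of the following holds, with fixed $C,\epsilon>0$.
\begin{enumerate}
\item[(a)] $\max X_{ij}\le C\min X_{ij}$, and every row sum and column sum of $X$ is at least $(1+\epsilon)\log n$.
\item[(b)] $X_{ij}X_{kl}\le CX_{il}X_{kj}$ for all $i,j,k,l$, and $\min X_{ij}\ge(1+\epsilon)C\,m^{-1}\log n$.
\end{enumerate}
Then $Y$ is scalable with probability tending to one, and in probability
\[
\sup_x|F_{\hat\Sigma}(x)-F_\gamma(x)|\to0,\qquad \lambda_1\{\hat\Sigma\}\to\beta_+,\qquad \lambda_m\{\hat\Sigma\}\to\beta_- .
\]
Moreover, $\Pr\{\hat r_\varepsilon>r\}\to0$ for every $\varepsilon>0$.
\end{thm}

The proof is in Appendix~\ref{app:threshold}. Case (a) contains~\eqref{eq:old}. Case (b) allows the rows and columns to have arbitrarily different sizes. The factor $1+\epsilon$ cannot be replaced by $1-\epsilon$ in either case. Indeed, if $X_{ij}=(1-\epsilon)m^{-1}\log n$ for all $i,j$, the columns are independently empty with probability $n^{-1+\epsilon}$ each, so with high probability~\eqref{eq:scaling} has no solution.

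\section{Discussion}\label{sec:discussion}
The results show that biwhitening does not depend on accurate estimation of $(\mathbf u,\mathbf v)$. In the setting of Theorem~\ref{thm:threshold}, the proof shows that $\hat u_i^2/u_i^2$, suitably normalized, is asymptotically the ratio of the expected to the observed weighted sum of row $i$. Near the threshold this ratio is far from one for some rows, and the estimated factors correct for exactly these rows.

Some questions remain open. We do not know whether the condition on $\hat\alpha$ can be removed from Theorem~\ref{thm:edge} when the rank is bounded. There is also a gap between the hypothesis $r_*\le\kappa_n^{-o(1)}$ and the counterexample above, whose rank is more than exponential in $1/\kappa_n$. Finally, we treat only Poisson entries, and we do not determine the fluctuations of the extreme eigenvalues.

\begin{appendices}

\section{Notation}
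Let $V$ be the set of the $N=m+n$ rows and columns, which we call \textit{lines}. The letters $i,j$ denote a row and a column, while $a,b,c,d$ used as indices denote arbitrary lines. We write $a\sim b$ if $a$ and $b$ lie on opposite sides, that is, if one is a row and the other a column. Put $\sigma_a=1$ for rows and $\sigma_a=-1$ for columns, and $\rho_a=(n/m)^{\sigma_a/2}$.

An $m\times n$ matrix $B$ is identified with the symmetric $V\times V$ matrix whose off-diagonal blocks are $B$ and $B^T$. Row $a$ of a $V\times V$ matrix $B$ is denoted by $B_a$, and $\be_a$ is a coordinate vector. The norm of a vector is Euclidean unless indicated. Inequalities between vectors or matrices are entrywise, and $e^{\delta}$ also denotes the matrix $D(e^\delta)$. Constants $C,c>0$ may change from line to line.

For a scalable matrix $Z$, let $g=g(Z)=(mn)^{-1/4}(\hat{\mathbf u}^2,\hat{\mathbf v}^2)$. Then $g_a(Zg)_a=\rho_a$, and $g$ is unique up to the \textit{normalization} $g\mapsto e^{x\sigma}g$, $x\in\mathbb R$. For $a\sim b$ put
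\begin{equation}\label{eq:AH}
w_{ab}=g_ag_b,\qquad A_{ab}=w_{ab}Z_{ab},\qquad H_{ab}=\sqrt{w_{ab}}\,(Z_{ab}-X_{ab}).
\end{equation}
Thus $H(Y)=(mn)^{-1/4}\hat\cE$ and $\hat\kappa=\max(w_{ab}+A_{ab})$. We have $A\one=\rho$ and $A\sqrt\rho=\sqrt\rho$. Hence $\|A\|=1$ and $\|A_a\|^2\le\rho_a\hat\kappa$. The definition of $\hat\alpha$ says that it is the best constant in
\begin{equation}\label{eq:poincare}
\sum_{i,j}A_{ij}(\psi_i-\psi_j)^2\ge\hat\alpha\min_{x\in\mathbb R}\sum_a\rho_a(\psi_a-x)^2,\qquad\psi\in\mathbb R^V .
\end{equation}

\section{Proof of Theorem~\ref{thm:bulk}}\label{app:bulk}
\subsection{A capped scaling and its total sensitivity}
Write $\kappa=\kappa_n$ and fix $\iota>0$. For any count matrix $Z$, let $w$ be the unique minimizer of
\[
\sum_{i,j}\big[(Z_{ij}+\iota)w_{ij}-(mn)^{-1/2}\log w_{ij}\big]
\]
over positive rank-one matrices with entries at most $\kappa$. This is a strictly convex, coercive problem in $\log w$. In this appendix, $A$ and $H$ are defined from this $w$ as in~\eqref{eq:AH}. Shrinking one line of $w$ is always feasible, so $A\one\le\rho$. If $\hat\kappa(Z)\le\kappa$, the true weights are feasible and are the unique minimizer for $\iota=0$. By convexity, $w$ converges to them as $\iota\to0$.

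Let $e=(k,l)$ be an entry with $Z_e\ge1$. Primes refer to the matrix $Z'$ obtained by removing one count at $e$. Write $w'_{ij}=w_{ij}e^{\varphi_i-\varphi_j}$, and let $\psi=f(\varphi)$ with $f$ nondecreasing and $1$-Lipschitz. Since $\psi_i-\psi_j$ lies between $0$ and $\varphi_i-\varphi_j$, the direction $(\psi_i-\psi_j)$ is feasible at $\log w$, and its negative is feasible at $\log w'$. Adding the two optimality conditions gives
\begin{equation}\label{eq:VI}
\sum_{i,j}(Z'_{ij}+\iota)\,w_{ij}\,(e^{\varphi_i-\varphi_j}-1)(\psi_i-\psi_j)\le w_e(\psi_k-\psi_l).
\end{equation}
Every term on the left is nonnegative, and the sum vanishes only for constant $\psi$. So $\psi_k\le\psi_l$ forces $\psi$ to be constant. As $f$ is arbitrary, $\varphi_l\le\varphi_a\le\varphi_k$ for all $a$.

Put $\ell_e=\min(1,\varphi_k-\varphi_l)$ and take $\psi=\min(1,\varphi-\varphi_l)$. Since $|e^x-1|\ge\frac12\min(|x|,1)$, inequality~\eqref{eq:VI} yields
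\[
\sum_{i,j}(Z_{ij}+\iota)w_{ij}(\psi_i-\psi_j)^2\le2w_e\ell_e+w_e\ell_e^2\le3w_e\ell_e .
\]
The left side is at least $\ell_e^2/R_e$, where $R_e$ is the effective resistance across $e$ for the conductances $(Z_{ij}+\iota)w_{ij}$. Hence $\ell_e\le3w_eR_e$. Foster's theorem~\cite{Foster} states that $\sum_e(Z_e+\iota)w_eR_e=N-1$. Therefore
\begin{equation}\label{eq:foster}
\sum_eZ_e(w_e+\ell_e)\le CN .
\end{equation}

\subsection{The self-consistent equation}
Fix $z$ with $\operatorname{Im}z$ larger than a suitable constant. Implicit constants may depend on $z$. Define
\[
G=(H-z)^{-1},\qquad J_a=1+zG_{aa}+G_{aa}\sum_bA_{ab}G_{bb},\qquad \chi_a=(1-\kappa^{-1/4}\|A_a\|)_+ .
\]
Let $S=\be_k\be_l^T+\be_l\be_k^T$. If $\ell_e<1$, then $\delta=\sigma(\varphi-\varphi_l)$ satisfies $\|\delta\|_\infty\le\ell_e$, and
\[
G'=e^{-\delta/2}(H-\sqrt{w_e}\,S-ze^{-\delta})^{-1}e^{-\delta/2}.
\]
The inverse is bounded because $\operatorname{Im}(ze^{-\delta_a})$ is bounded below. It follows that
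\begin{gather*}
\|G'-G-\sqrt{w_e}\,GSG\|=O(w_e+\ell_e),\qquad \|A'_a-A_a\|_1=O(w_e+\ell_e),\\
\sqrt{w'_e}-\sqrt{w_e}=O(\sqrt\kappa\,\ell_e).
\end{gather*}
These bounds are trivial if $\ell_e=1$. For $\{a,b\}=\{k,l\}$, the function $f_{ab}=\sqrt{w_{ab}}\,G_{ab}\chi_a\overline{J_a}$ therefore satisfies
\[
f_{ab}-f'_{ab}=-w_eG_{aa}G_{bb}\chi_a\overline{J_a}+O\big(w_e\chi_a|G_{ab}|+\kappa^{1/4}(w_e+\ell_e)\big).
\]

Now take $Z=Y$. Poisson integration by parts reads $\E[\cE_ef]=\E[Y_e(f-f')]$. We sum it over all ordered pairs $a\sim b$, and use $\sum_bH_{ab}G_{ab}=1+zG_{aa}$, the bound~\eqref{eq:foster}, and
\[
\chi_a\sum_bA_{ab}|G_{ab}|\le\chi_a\|A_a\|\,\|G\|=O(\kappa^{1/4}).
\]
The result is $\E\sum_a\chi_a|J_a|^2=O(\kappa^{1/4}N)$, uniformly in $\iota$. Let $\iota\to0$. On $\{\hat\kappa\le\kappa\}$ the true weights have $\chi_a\ge1/2$, so by Fatou's lemma they satisfy
\begin{equation}\label{eq:J}
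\E\big[\|J\|^2;\ \hat\kappa\le\kappa\big]=O(\kappa^{1/4}N).
\end{equation}

Let $\mathfrak g$ be the vector, constant on each side and with positive imaginary part, that solves $1+z\mathfrak g_a+\rho_a\mathfrak g_a\mathfrak g_b=0$ for $a\sim b$. This is the MP equation~\cite{BS}. One has $|\mathfrak g_a|\le1/\operatorname{Im}z$, and on the rows $\mathfrak g$ equals $\int z(x\sqrt{m/n}-z^2)^{-1}dF_{m/n}(x)$. Since $A\one=\rho$ for the true weights, subtracting the two equations gives
\[
\big(|z|-C/\operatorname{Im}z\big)\,\|(G_{aa}-\mathfrak g_a)_a\|\le\|J\| .
\]
The average of $G_{ii}$ over the rows is the same integral against $F_{\hat\Sigma}$. The theorem now follows from~\eqref{eq:J}, the continuity theorem for Stieltjes transforms, and the continuity of $F_\gamma$. \qed

\section{Proof of Theorem~\ref{thm:edge}}\label{app:edge}
We show that the power series of $(I+t^2D(\rho)-tH)^{-1}$ converges on a disc of radius almost one. The disc is enlarged until one of three bounds on the series is attained. We then rule out each of the three possibilities by resampling one line at a time.

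\subsection{Families and stability of the scaling factors}
Write $\kappa=\kappa_n$, fix $\epsilon\in(0,1)$, and put
\[
\theta=(1+\epsilon)^{-1},\qquad L=r_*\log(1/\kappa),\qquad K=L^2 .
\]
The symbol $\zeta$ stands for a deterministic quantity that is $O(\kappa^c)$ for some $c>0$. It may change from one occurrence to the next. Since $K\le\kappa^{-o(1)}$, both $K^C\zeta$ and $\sqrt\zeta$ are again of this form. The symbol $\cR$ stands for a matrix with nonnegative entries and $\|\cR\|\le\zeta$.

A \textit{family} is a sequence of finite sets $\Omega$ of scalable matrices, each matrix having positive probability, on which $\hat\kappa\le\zeta$ and $\hat\alpha\ge\kappa^{o(1)}$ uniformly. We identify $\Omega$ with the event $\{Y\in\Omega\}$. The exponents in $\zeta$ may depend on the family. A property holds on \textit{almost all} of $\Omega$ if it holds uniformly after deleting a subset of probability $o(1)$. The event $\{\hat\kappa\le\kappa_n,\hat\alpha\ge\alpha_n\}$ is a family, up to probability $o(1)$.

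Two matrices are \textit{adjacent} if they agree outside a set $U$ of at most two lines.

\begin{lem}[Stability]\label{lem:stab}
If $Z,Z'\in\Omega$ are adjacent, then in a suitable normalization $\delta=\log(g(Z')/g(Z))$ satisfies $\sum_{a\notin U}\delta_a^2\le\zeta$.
\end{lem}
\begin{proof}
Normalize so that $\varphi=\sigma\delta$ has median zero on $V\setminus U$. Let $\psi$ be $\varphi$ truncated to $[-1,1]$ on $V\setminus U$, and zero on $U$. For $a\notin U$,
\[
\sum_{b\notin U}(A'_{ab}-A_{ab})=\sum_{b\in U}(A_{ab}-A'_{ab}),
\]
and the right sides form a vector of norm at most $\zeta$. Multiplying by $\sigma_a\psi_a$ and summing, we get
\[
\frac13\sum_{i,j\notin U}A_{ij}(\psi_i-\psi_j)^2\le\sum_{i,j\notin U}A_{ij}(e^{\varphi_i-\varphi_j}-1)(\psi_i-\psi_j)\le\zeta\|\psi\| .
\]
The entries that meet $U$ add at most $\zeta\|\psi\|^2$ to the left side. As $0$ is a median of $\psi$, we have $\min_x\|\psi-x\|^2\ge\frac12\|\psi\|^2$. So~\eqref{eq:poincare} gives $\|\psi\|\le\zeta<1$, and hence $\psi=\varphi$ on $V\setminus U$.
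\end{proof}

For a matrix in a family, define
\[
\bar g_a=\rho_a/(Xg)_a,\qquad q_{ab}=\bar g_aX_{ab}g_b,\qquad p_{ab}=\bar g_aX_{ab}\bar g_b .
\]
The matrices $q$ and $p$ do not depend on the normalization. Also $q\one=\rho$, and $p$ is symmetric.

Let $\Omega^a\supset\Omega$ be the event that some member of $\Omega$ agrees with $Y$ outside line $a$. On $\Omega^a$, choose such a member $Z^a$ as a function of the entries outside line $a$. Any two of the matrices $Z^a$ are adjacent. They are chosen afresh whenever $\Omega$ is shrunk, and sums involving $Z^a$ run over those $a$ with $Y\in\Omega^a$. We write $\E_a$ and $\Pr_a$ for integration over line $a$ alone.

On $\Omega^a$, let $y_b=\bar g_a(Z^a)g_b(Z^a)$ for $b\sim a$, let $y_b=0$ otherwise, and let $y_*=\max_by_b$. Put
\[
q^a_b=y_bX_{ab},\qquad h^a_b=\sqrt{y_b}\,\cE_{ab},\qquad T_a=\sum_by_bY_{ab},\qquad \xi_a=\frac{\rho_a}{T_a}\one\{T_a\ge y_*\}.
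\]
Then $\E_aT_a=\rho_a$ and $\operatorname{Var}_aT_a\le\rho_ay_*$. If $Y\in\Omega$, apply Lemma~\ref{lem:stab} to $Z^a$ and $Y$. Together with $\sum_bw_{ab}Y_{ab}=\rho_a$ and $w_{ab}\le\zeta$, it gives $T_a\ge y_*$ and
\begin{equation}\label{eq:link}
w_{ab}=\xi'_a\,y_be^{\delta_b}\quad(b\sim a),\qquad\text{where }\ \xi'_a=(1\pm\zeta)\xi_a .
\end{equation}

\subsection{Estimates for one line}
For a symmetric matrix $B$ with entries in a real Hilbert space, define
\[
Q_a(B)=\sum_{b,c}h^a_bh^a_cB_{bc}-\sum_by_bY_{ab}B_{bb},\qquad \nu=\sum_{b,c}q^a_bq^a_c|B_{bc}|^2 .
\]

\begin{lem}\label{lem:line}
Suppose that $y_*$ is sufficiently small.
\begin{enumerate}
\item[(i)] $\E_a(\xi_a-1)^2\le C\sqrt{y_*}$. Moreover, $\E_a(\xi_a-1)_+^2|f|^2\le C\sqrt{y_*}\,\E_a|f|^2$ for every polynomial $f$ of degree at most two in the entries of line $a$, with coefficients in a Hilbert space.
\item[(ii)] $\E_a|Q_a(B)|^2=2\nu$.
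\item[(iii)] If all $|B_{bc}|\le1$ and $0<x\le1$, then $\Pr_a\{\xi_a|Q_a(B)|>x\}\le Cx^{-4}\nu(\nu+\sqrt{y_*})$.
\end{enumerate}
\end{lem}
\begin{proof}
We drop the index $a$. Write $f=f_0+\sum f_b\cE_b+\sum f_{bc}(\cE_b\cE_c-\one_{b=c}Y_b)$ with $f_{bc}$ symmetric. Orthogonality of the Charlier polynomials gives
\[
\E|f|^2=|f_0|^2+\sum X_b|f_b|^2+2\sum X_bX_c|f_{bc}|^2,
\]
which proves (ii).

For $s>0$, put $d_b=X_b(1-e^{-sy_b})$ and $\Lambda=\sum d_b$. Then $s\rho(1-sy_*/2)\le\Lambda\le s\rho$. We have $\E|f|^2e^{-sT}=e^{-\Lambda}\E'|f|^2$, where under $\E'$ the Poisson means are $X_b-d_b$. Expanded around these means, $f$ has coefficients
\[
f_0-\sum f_bd_b+\sum f_{bc}d_bd_c,\qquad f_b-2\sum_cf_{bc}d_c,\qquad f_{bc}.
\]
Since $\sum d_b^2/X_b\le\Lambda$, Cauchy--Schwarz gives $\E'|f|^2\le C(1+\Lambda)^2\E|f|^2$. Taking $s=y_*^{-3/4}$, we obtain
\[
\E\big[|f|^2;\ T\le\rho(1-y_*^{1/4})\big]\le Cy_*^{-3/2}e^{-\rho/(2\sqrt{y_*})}\,\E|f|^2 .
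\]
On this event $\xi\le\rho/y_*$, and outside it $\xi\le1+2y_*^{1/4}$. This proves the second claim in (i). The first follows from the case $f=1$ and the bound $(1-\xi)_+\le C|T-\rho|$.

For (iii), let $\partial_b$ denote the increment caused by adding a count at $b$. Then $\partial_bQ=2\sum_c\sqrt{y_by_c}\,B_{bc}\cE_c$. The numbers $\nu_b=y_b\sum_cq_c|B_{bc}|^2$ satisfy $\nu_b\le\rho y_*$ and $\sum X_b\nu_b=\nu$. Apply the elementary bound
\[
\E\Big|\sum f_c\cE_c\Big|^4\le3\Big(\sum X_c|f_c|^2\Big)^2+\sum X_c|f_c|^4
\]
to each $\partial_bQ$ and to the vector $(\sqrt{X_b}\,\partial_bQ)_b$. With $\mu=\nu^2+y_*\nu$, this gives
\[
\sum_bX_b\E|\partial_bQ|^4+\E\Big(\sum_bX_b|\partial_bQ|^2\Big)^2\le C\mu .
\]
The Poisson Poincar\'e inequality~\cite{LP} states that $\operatorname{Var}f\le\sum X_b\E(\partial_bf)^2$. Applied to $|Q|^2$, it yields $\E|Q|^4\le C\mu+C(\mu\,\E|Q|^4)^{1/2}$, so $\E|Q|^4\le C\mu$. Now use $\xi|Q|\le|Q|+(\xi-1)_+|Q|$, part (i), and Markov's inequality.
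\end{proof}

\subsection{The variance profile}
\begin{lem}\label{lem:profile}
On almost all of any family,
\begin{equation}\label{eq:profile}
\max_{a\sim b}\bar g_a(1+X_{ab})g_b\le\zeta,\qquad\|q-p\|_F\le\zeta,\qquad\|p\|\le1+\zeta,\qquad\|p\|_F^2\le3r_* .
\end{equation}
Adjacent members $Z,Z'$ that obey the first bound satisfy $p(Z')=(1\pm\zeta)p(Z)$ entrywise.
\end{lem}
\begin{proof}
Let $k=2\max_\Omega\hat\kappa/\min\rho$. Within $\Omega^a$, consider the events
\[
\mathcal G_a=\{y_b(1+Y_{ab})\le kT_a\text{ for all }b\},\qquad\mathcal B_a=\{y_b(1+X_{ab})>\sqrt k\text{ for some }b\}.
\]
By Lemma~\ref{lem:stab}, $\mathcal G_a$ holds if $Y\in\Omega$. It also holds if $Y\in\Omega^a\cap\Omega^{a'}$ for another line $a'$ on the same side, because $Z^{a'}$ and $Y$ have the same line $a$. So the events $\Omega^a\setminus\mathcal G_a$ are disjoint on each side, and their probabilities sum to at most $2$.

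The event $\mathcal B_a$ does not depend on line $a$. We claim that $\Pr_a\mathcal G_a\le C\sqrt k$ on $\mathcal B_a$. If $y_*\ge2k\rho_a$, then $\mathcal G_a$ forces $T_a-\rho_a\ge y_*/(2k)$, which has probability at most $2k$ by Chebyshev's inequality. Otherwise $\Pr_a\{T_a>2\rho_a\}\le2k$. On $\mathcal G_a\cap\{T_a\le2\rho_a\}$, a line $b$ that witnesses $\mathcal B_a$ satisfies $1+Y_{ab}\le2\rho_a\sqrt k\,(1+X_{ab})$. This requires $X_{ab}\ge c/\sqrt k$ and $Y_{ab}\le X_{ab}/2$, which has probability at most $C\sqrt k$. The claim follows, and it gives
\[
\sum_a\Pr(\Omega\cap\mathcal B_a)\le C\sqrt k\sum_a\Pr(\mathcal B_a\setminus\mathcal G_a)\le C\sqrt k .
\]
Since $\bar g_ag_b=(1\pm\zeta)y_b$ for $Y\in\Omega$, the first bound in~\eqref{eq:profile} holds on almost all of $\Omega$. Shrink $\Omega$ accordingly.

For adjacent members, the lines in $U$ now contribute at most a fraction $\zeta$ of each $(Xg)_a$. So Lemma~\ref{lem:stab} gives $\bar g(Z')=(1\pm\zeta)\bar g(Z)$ on all of $V$, which proves the last assertion of the lemma.

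Put $\pi_a=\|p_a\|^2/\|p\|_F^2$. By what was just shown, $\sum_a\pi_a(Z^a)\le2$. For $Y\in\Omega$ we have $\pi_a\le2\pi_a(Z^a)$ and $g_a/\bar g_a=(Xg)_a/(Yg)_a=(1\pm\zeta)\xi_a$. Lemma~\ref{lem:line}(i) gives
\[
\E\,\one_\Omega\frac{\|q-p\|_F^2}{\|p\|_F^2}=\E\,\one_\Omega\sum_a\pi_a\Big(\frac{g_a}{\bar g_a}-1\Big)^2\le\zeta+C\,\E\sum_a\pi_a(Z^a)\,\E_a(\xi_a-1)^2\le\zeta .
\]
Thus $\|q-p\|_F\le\zeta\|p\|_F$ on almost all of $\Omega$.

The symmetric matrix $S_{ab}=\sqrt{q_{ab}q_{ba}}$ is similar to $q$, and $q\sqrt\rho=\sqrt\rho$. Hence $\|S\|=1$. It is a diagonal scaling of $X$, so $\|S\|_F^2\le2r_*$. Finally, $S_{ab}$ lies between $q_{ab}$ and $q_{ba}$, so $\|S-p\|_F\le2\|q-p\|_F$. The remaining bounds follow.
\end{proof}

Assume from now on that~\eqref{eq:profile} holds on $\Omega$. If $a$ and $a'$ are on the same side, then $q^a=(1\pm\zeta)q_a(Z^{a'})$ by Lemma~\ref{lem:stab}. Using one $a'$ on each side, we get, for every $Y$ and every $b$ with $Y\in\Omega^b$,
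\begin{equation}\label{eq:qsum}
\sum_a\|q^a-p_a(Z^b)\|^2\le\zeta,\qquad\sum_a\|q^a\|^2\le4r_*,\qquad\max_a\|q^a\|\le\zeta .
\end{equation}

\subsection{The resolvent as a power series}
For a real power series $f=\sum f_kt^k$ and $0\le\tau\le\theta^2$, set
\[
|f|^2=|f|_\tau^2=\sum_{k\ge0}(1+\epsilon k)^2\tau^{2k}f_k^2 .
\]
This is a Hilbert norm for $\tau>0$, and it increases with $\tau$. We have $\sum|f_k|\tau^k\le C|f|$, and $1+\epsilon k$ is subadditive in $k$. Young's inequality gives the first of the bounds
\[
|ff'|\le C_0|f|\,|f'|,\qquad|tf|\le\theta|f|,
\]
with $C_0=C_0(\epsilon)\ge1$, and the second is immediate. For a vector or matrix $B$ of power series, $[B]$ denotes the array of the squared norms of its entries. For every $x>0$,
\begin{equation}\label{eq:young}
\big|[B']-[B]\big|\le x[B]+(1+1/x)[B'-B].
\end{equation}
In particular, $[B'-B]\le\cR$ and $\|[B]\|\le K^C$ imply $|[B']-[B]|\le\cR$.

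For $Z\in\Omega$, let
\[
G=(I+t^2D(\rho)-tH)^{-1},\qquad\Gamma=[G],
\]
with the inverse taken in power series. Let $G^{(U)}$ be the inverse of the minor without the lines in $U$, padded with zeros. The Schur complement formulas are
\begin{equation}\label{eq:schur}
\begin{gathered}
1/G_{aa}=1+t^2\rho_a-t^2H_a^TG^{(a)}H_a,\qquad G_{ab}=tG_{aa}(G^{(a)}H_a)_b\quad(b\ne a),\\
G^{(a)}=G-G_aG_a^T/G_{aa}.
\end{gathered}
\end{equation}

Let $\eta=\epsilon/(2C_0)$. Define $\tau(Z)$ to be the largest $\tau\le\theta^2$ at which
\begin{equation}\label{eq:barrier}
\max_a\|[G-I]_a\|\le\eta^2,\qquad\|\Gamma\|\le K,\qquad\Psi:=\|p\Gamma\|_F\le L .
\end{equation}
The three inequalities are strict at $\tau=0$, and the left sides are increasing and left-continuous in $\tau$. The entries of $G$ are rational functions. If their norms are finite at $\tau$, they have no pole in $|t|\le\tau$, so the norms are continuous slightly beyond $\tau$. Hence $\tau(Z)>0$, and \textit{if $\tau(Z)<\theta^2$, then one of the three bounds is an equality}.

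By default, the quantities attached to $Z$ are evaluated at $\tau(Z)$. The first bound in~\eqref{eq:barrier} gives $|G_{aa}f|\le(1+\epsilon)|f|$ and $|1/G_{aa}|\le C$. With~\eqref{eq:schur}, it follows that
\begin{equation}\label{eq:minor}
[G^{(a)}]\le C(\Gamma+\Gamma^2)\quad\text{for all }a .
\end{equation}

\begin{lem}[Change of weights]\label{lem:pert}
Let $F=M^{-1}$, where $M=I+t^2D(\rho)-tH$ on some subset of $V$. Suppose that $[F]\le\Gamma_0$ with $\|\Gamma_0\|\le K^C$, and that $\|\delta\|\le\zeta$. Let $F'$ be the same inverse with $H$ replaced by $e^{\delta/2}He^{\delta/2}$. For a vector $v$, put $v'=e^{\delta/2}v$. Then
\[
[F'v'-Fv]\le\cR[Fv],\qquad[F'-F]\le\cR,\qquad|v'^TF'v'-v^TFv|\le\zeta\|[Fv]\|,
\]
where $\cR$ depends only on $\Gamma_0$ and on the bound for $\|\delta\|$.
\end{lem}
\begin{proof}
We have $F'=e^{-\delta/2}(M+\Delta)^{-1}e^{-\delta/2}$, where $\Delta$ is diagonal with entries $\Delta_c=(1+t^2\rho_c)(e^{-\delta_c}-1)$. Thus $\sum_c|\Delta_c|^2\le\zeta$. Cauchy--Schwarz gives $[F\Delta f]\le\zeta\Gamma_0[f]$ for every vector $f$. The Neumann series for $(M+\Delta)^{-1}$ therefore converges, and
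\[
[(M+\Delta)^{-1}v-Fv]\le\sum_{k\ge1}(2\zeta\Gamma_0)^k[Fv].
\]
Since $e^{-\delta_c/2}=1\pm\zeta$, this proves the first claim. The second follows by taking coordinate vectors for $v$. For the third, apply Cauchy--Schwarz twice to $v'^TF'v'-v^TFv=-(Fv)^T\Delta(M+\Delta)^{-1}v$.
\end{proof}

From now on, choose $Z^a$ to maximize $\tau(Z^a)$, and put
\[
\tau^a=\tau(Z^a),\qquad F^a=G^{(a)}(Z^a).
\]
These do not depend on line $a$, and $\tau(Y)\le\tau^a$ for $Y\in\Omega$. For such $Y$, Lemma~\ref{lem:stab} and~\eqref{eq:link} show that Lemma~\ref{lem:pert} applies in both directions between the pairs $(G^{(a)},H_a)$ and $(F^a,\sqrt{\xi'_a}\,h^a)$. Using~\eqref{eq:minor} and~\eqref{eq:schur}, we obtain at $\tau(Y)$
\begin{equation}\label{eq:FG}
[F^a-G]_{cb}\le\cR_{cb}+C\Gamma_{ca}\Gamma_{ab},\qquad
\big[t\sqrt{\xi_a}\,F^ah^a-tG^{(a)}H_a\big]\le\cR\,\Gamma_a .
\end{equation}
Here $\cR$ \textit{does not depend on $a$}, because the right side of~\eqref{eq:minor} does not. We also note that $(A\Gamma)_{aa}\le K\|A_a\|\le\zeta$. Finally, at every radius $\tau\le\tau^a$,
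\begin{equation}\label{eq:split}
[\sqrt{\xi_a}\,F^ah^a]_b=\sum_c\xi_ay_cY_{ac}[F^a]_{cb}+\xi_aQ_a(B^b),\qquad B^b_{cd}=\langle F^a_{bc},F^a_{bd}\rangle_\tau ,
\end{equation}
and $\xi_ay_cY_{ac}=(1\pm\zeta)A_{ac}$ for $Y\in\Omega$.

\subsection{The first bound is not attained}
\begin{lem}\label{lem:first}
On almost all of $\Omega$ we have $\max_a\|[G-I]_a\|\le\zeta$.
\end{lem}
\begin{proof}
Work first at radius $\tau^a$. Consider the kernel $F^a$ and the $\mathbb R^V$-valued kernel $B=(B^b)_{b\in V}$, which satisfies $|B_{cd}|^2\le([F^a]^2)_{cd}$. By~\eqref{eq:minor}, both kernels have entries bounded by $K^C$, and $\nu\le K^C\|q^a\|^2$. Apply Lemma~\ref{lem:line}(iii) to the kernels divided by $K^C$, with $x$ a sufficiently small power of $\kappa$. It shows that
\[
\xi_a|Q_a(F^a)|+\xi_a|Q_a(B)|\le\zeta
\]
outside an event of $\Pr_a$-probability at most $\zeta\|q^a\|^2$. By~\eqref{eq:qsum}, the union of these events has probability at most $\zeta$. Fix $Y\in\Omega$ outside it.

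By~\eqref{eq:split}, $\|[\sqrt{\xi_a}\,F^ah^a]\|\le K^C\|A_a\|+\zeta\le\zeta$. This bound and the bound on $Q_a(F^a)$ persist at the smaller radius $\tau(Y)$, where we now work. Lemma~\ref{lem:pert} gives $\|[G^{(a)}H_a]\|\le\zeta$. By~\eqref{eq:schur}, this handles the off-diagonal entries of $G$. Lemma~\ref{lem:pert} and~\eqref{eq:FG} also give
\[
H_a^TG^{(a)}H_a=\sum_cA_{ac}F^a_{cc}+O(\zeta)=\sum_cA_{ac}G_{cc}+O(\zeta).
\]
Put $f_a=G_{aa}-1$. Since $\sum_cA_{ac}=\rho_a$ exactly, the first formula in~\eqref{eq:schur} becomes $f_a=t^2G_{aa}(Af)_a+O(\zeta)$. Hence $|f_a|\le\theta\sum_cA_{ac}|f_c|+\zeta$. As $A\sqrt\rho=\sqrt\rho$, we conclude that $\max_a|f_a|/\sqrt{\rho_a}\le\zeta$.
\end{proof}

Shrink $\Omega$ so that Lemma~\ref{lem:first} holds on all of it. The last formula in~\eqref{eq:schur}, applied once or twice, now gives
\[
\Big[G-G^{(U)}-\sum_{a\in U}\be_a\be_a^T\Big]\le\cR\qquad\text{for }|U|\le2 .
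\]
Combine this with Lemmas~\ref{lem:stab} and~\ref{lem:pert} at radius $\tau(Z)$, with~\eqref{eq:young}, and with monotonicity in $\tau$. We obtain
\begin{equation}\label{eq:compare}
\Gamma(Z)\le\Gamma(Z')+\cR,\quad\Psi(Z)\le\Psi(Z')+\zeta\qquad\text{for adjacent }Z,Z'\text{ with }\tau(Z)\le\tau(Z').
\end{equation}

For any $Y\in\bigcup_a\Omega^a$, let $Z^*$ be a matrix among the $Z^a$ with the largest $\tau^a$. Write $p^*=p(Z^*)$ and $\Gamma^*=\Gamma(Z^*)$. The last two displays give $[F^a]_{\tau^a}\le\Gamma^*+\cR$, where $\cR$ may now depend on $a$. Define the vectors
\[
P^a=q^a\,[F^a]_{\tau^a},\qquad W^a=(p(Z^a)^2)_a\,[F^a]_{\tau^a},
\]
which do not depend on line $a$. By~\eqref{eq:qsum} and Lemma~\ref{lem:profile},
\begin{equation}\label{eq:PW}
\sum_a\big\|(P^a-(p^*\Gamma^*)_a)_+\big\|^2+\sum_a\big\|(W^a-(p^{*2}\Gamma^*)_a)_+\big\|^2\le\zeta .
\end{equation}

For $Y\in\Omega$, let $\widetilde\Gamma$ be the matrix with rows $[t\sqrt{\xi_a}\,F^ah^a]$, evaluated at $\tau(Y)$. Its diagonal is zero. Lemma~\ref{lem:first} and~\eqref{eq:schur}, \eqref{eq:FG}, \eqref{eq:young} give
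\begin{equation}\label{eq:tilde}
|\Gamma-I-\widetilde\Gamma|\le\cR,\qquad\text{and hence}\qquad\|\widetilde\Gamma\|\le2K,\quad\max_a\|\widetilde\Gamma_a\|\le\zeta .
\end{equation}

\subsection{The second bound is not attained}
\begin{lem}\label{lem:second}
On almost all of $\Omega$ we have $\|\Gamma\|<K$.
\end{lem}
\begin{proof}
On $\Omega^a$, put $\mathcal N_{ab}=\xi_a\sup_{\tau\le\tau^a}|Q_a(B^b)|$, and put $\mathcal N_{ab}=0$ otherwise. For $Y\in\Omega$, the bounds~\eqref{eq:FG}, \eqref{eq:young} and $(A\Gamma)_{aa}\le\zeta$ give $\sum_cA_{ac}[F^a]_{cb}\le(A\Gamma+\cR)_{ab}$ for all $a,b$. So~\eqref{eq:split} and~\eqref{eq:tilde} yield $\Gamma\le I+\theta^2A\Gamma+\mathcal N+\cR$. Therefore
\[
(1-\theta^2)\|\Gamma\|\le2+\|\mathcal N\|_F .
\]
Let $f_k$ be the vector of the $k$th coefficients of row $b$ of $F^a$. Then $B^b=\sum_k(1+\epsilon k)^2\tau^{2k}f_kf_k^T$. By Lemma~\ref{lem:line}(i) and (ii), the $L^2(\Pr_a)$ norm of $\xi_aQ_a(f_kf_k^T)$ is at most $C\sum_cq^a_cf_{kc}^2$. The triangle inequality in $L^2$ gives $\E_a\mathcal N_{ab}^2\le C(P^a_b)^2$. By~\eqref{eq:PW}, $\E\|\mathcal N\|_F^2\le CL^2$. Since $K/L\to\infty$, Markov's inequality completes the proof.
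\end{proof}

\subsection{The third bound is not attained}
Call a family \textit{good} if the conclusions of Lemmas~\ref{lem:profile}, \ref{lem:first} and~\ref{lem:second} hold on all of it. These are properties of individual matrices, so the union of two good families is good. We have shown that almost all of any family is good. On a good family, $\tau(Z)<\theta^2$ implies $\Psi(Z)=L$.

\begin{lem}[Resampling a line]\label{lem:closure}
Every good family $\Omega$ lies in a family $\Omega'$ such that $\Pr_a\Omega'\ge1-\zeta$ on $\Omega^a$, for all $a$.
\end{lem}
\begin{proof}
We have $\E_a\sum_by_b^2\cE_{ab}^2=\operatorname{Var}_aT_a\le\zeta$. Together with~\eqref{eq:profile}, this shows that with $\Pr_a$-probability $1-\zeta$,
\[
|T_a-\rho_a|\le\zeta,\qquad\max_by_b(1+Y_{ab})\le\zeta .
\]
For such $Y$, let $\widetilde A$ be $A(Z^a)$ with line $a$ replaced by $(y_bY_{ab})_b$. It is a diagonal scaling of $Y$, and $\|\widetilde A-A(Z^a)\|+\|\widetilde A\one-\rho\|\le\zeta$.

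Consider $\Phi(\phi)=\sum_{i,j}\widetilde A_{ij}e^{\phi_i+\phi_j}-\langle\rho,\phi\rangle$ on the unit ball of the hyperplane $\langle\sigma\rho,\phi\rangle=0$. Its gradient at zero has norm at most $\zeta$. By~\eqref{eq:poincare}, its Hessian on this ball is at least $c\hat\alpha(Z^a)-\zeta$. So it has an interior minimizer with $\|\phi\|\le\zeta$. Since $\Phi$ is invariant under adding multiples of $\sigma$, this is a critical point in $\mathbb R^V$. In other words, $e^\phi\widetilde Ae^\phi$ has line sums $\rho$.

This matrix is within $\zeta$ of $A(Z^a)$ in norm. Its gap is thus at least $\hat\alpha(Z^a)-\zeta>0$, and in particular its graph is connected. So $Y$ is scalable, with $\hat\kappa\le\zeta$ and $\hat\alpha\ge\kappa^{o(1)}$. Add these finitely many matrices $Y$ to $\Omega$.
\end{proof}

\begin{lem}\label{lem:third}
On almost all of any good family we have $\tau(Z)=\theta^2$.
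\end{lem}
\begin{proof}
For a good family, put $\mu(\Omega)=\limsup_nL^{-2}\,\E\one_\Omega\Psi^2\in[0,1]$. It suffices to show that $\mu(\Omega)=0$.

Let $Y\in\Omega$. By~\eqref{eq:tilde}, in the Frobenius inner product,
\[
\Psi^2=\langle\Gamma,p^2\Gamma\rangle\le\|p(I+\cR)\|_F\,L+\langle\widetilde\Gamma,p^2\Gamma\rangle=o(L^2)+\sum_a\langle\widetilde\Gamma_a,(p^2\Gamma)_a\rangle .
\]
By~\eqref{eq:FG}, by~\eqref{eq:young} with $x=\epsilon$, and by Lemma~\ref{lem:profile},
\[
(p^2\Gamma)_a\le(1+\epsilon+\zeta)W^a+C(p^2\cR)_a+C(p^2\Gamma)_{aa}\Gamma_a .
\]
The last two terms contribute at most
\[
C\|p\widetilde\Gamma\|_F\|p\cR\|_F+CK\operatorname{tr}(p^2\Gamma)\max_a\|\widetilde\Gamma_a\|\le\zeta .
\]
Also $\widetilde\Gamma_a\le\theta^2[\sqrt{\xi_a}\,F^ah^a]_{\tau^a}$, and $(1+\epsilon)\theta^2=\theta$. So for every $Y$,
\[
\one_\Omega\Psi^2\le o(L^2)+(\theta+\zeta)\sum_a\big\langle[\sqrt{\xi_a}\,F^ah^a]_{\tau^a},W^a\big\rangle .
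\]
Lemma~\ref{lem:line}(i) gives $\E_a[\sqrt{\xi_a}\,F^ah^a]_{\tau^a}\le(1+\zeta)P^a$. Since $\langle P^a,W^a\rangle$ does not depend on line $a$, Lemma~\ref{lem:closure} lets us insert the indicator of $\Omega'$:
\begin{equation}\label{eq:self}
\E\one_\Omega\Psi^2\le o(L^2)+(\theta+\zeta)\,\E\,\one_{\Omega'}\sum_a\langle P^a,W^a\rangle .
\end{equation}

By~\eqref{eq:PW} and $\|p^*\|\le1+\zeta$, the last sum, when nonempty, is at most $\Psi(Z^*)^2+\zeta\le L^2+\zeta$. Choose a good family $\Omega^+\supset\Omega$ that contains almost all of $\Omega'$. For $Y\in\Omega^+$ we have $\Psi(Z^*)\le\Psi(Y)+\zeta$. Indeed, either $\Psi(Y)=L$, or $\tau(Y)=\theta^2$ and~\eqref{eq:compare} applies in $\Omega^+$.

Thus~\eqref{eq:self} gives $\mu(\Omega)\le\theta\mu(\Omega^+)$. Since $\theta<1$, the supremum of $\mu$ over all good families is zero.
\end{proof}

\subsection{Conclusion of the proof}
On almost all of the event $\{\hat\kappa\le\kappa_n,\hat\alpha\ge\alpha_n\}$, the series $G$ converges for $|t|\le\theta^2$. So $I+t^2D(\rho)-tH$ is invertible on this disc. Let $x$ be one of the $m$ singular values of $(mn)^{-1/4}\hat\cE$, and let $s=\sqrt{n/m}$. The span of a corresponding pair of singular vectors is invariant, and the determinant on it equals
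\[
(1+t^2s)(1+t^2/s)-t^2x^2=1+t^4-t^2(x^2-s-1/s).
\]
Taking $t$ real and then imaginary, we find $|x^2-s-1/s|<\theta^4+\theta^{-4}$. The eigenvalues of $\hat\Sigma$ are the numbers $x^2/s$. Hence
\[
\big|\lambda_k\{\hat\Sigma\}-1-m/n\big|<(\theta^4+\theta^{-4})\sqrt{m/n}\qquad(1\le k\le m).
\]
Since $\theta$ can be taken arbitrarily close to one, no eigenvalue lies outside a fixed neighborhood of $[\beta_-,\beta_+]$. Theorem~\ref{thm:bulk} supplies eigenvalues near both edges. Finally, $\hat Y-\hat\cE$ has rank $r$, so at most $r$ singular values of $\hat Y$ exceed $\|\hat\cE\|$. This proves the claim about $\hat r_\varepsilon$. \qed

\section{Proof of Theorem~\ref{thm:threshold}}\label{app:threshold}
In both cases, $X_{ij}X_{kl}\le\Theta X_{il}X_{kj}$ for a constant $\Theta$, which is $C^2$ in case (a) and $C$ in case (b). Every diagonal scaling $B$ of the $m\times n$ matrix $X$ has the same property. Hence $\|B\|_F^4\le\Theta\operatorname{tr}(BB^T)^2\le\Theta\|B\|^2\|B\|_F^2$, so $r_*\le\Theta$. By Theorems~\ref{thm:bulk} and~\ref{thm:edge}, it suffices to show that $\hat\kappa=o(1)$ and $\hat\alpha\ge c$ with probability tending to one.

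\subsection{The deterministically scaled data}
Let $(\mathbf u,\mathbf v)$ solve~\eqref{eq:scaling} for the positive matrix $X$; such a pair exists by~\cite{Sinkhorn}. Put
\[
w^0_{ij}=u_i^2v_j^2/\sqrt{mn},\qquad A^0_{ij}=w^0_{ij}Y_{ij},\qquad d=A^0\one .
\]
Summing the cross-ratio inequality over two of its indices gives $\Theta^{-1}\le u_i^2X_{ij}v_j^2\le\Theta$. So $\E A^0_{ij}$ is of order $1/n$, and $\max w^0_{ij}=O(1/\log n)$.

We use Chernoff's bound in the following form. Let $S$ be a sum of independent Poisson variables with weights in $[0,w]$. The probability that $S\ge x\E S$ for $x>1$, or that $S\le x\E S$ for $x<1$, is at most $\exp\{-(x\log x-x+1)\E S/w\}$. With probability tending to one, the following three properties hold.
\begin{enumerate}
\item \textit{We have $c_1\le d_a\le C_1$ for all $a$.} The upper bound is immediate from Chernoff's bound. In case (b), $\rho_a/\max w^0_{ij}\ge(1+\epsilon)\log n$, so for small $c_1$ the lower bound fails with probability at most $n^{-1-\epsilon/2}$ for each line. In case (a) the weights are comparable, and the same argument applies to the unweighted line sums.
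\item \textit{We have $\max A^0_{ij}\le(\log n)^{-1/2}$ and $\|d-\rho\|^2\le N(\log n)^{-1/2}$.} Each entry violates the first bound with probability at most $n^{-c\sqrt{\log n}}$, and $\E\|d-\rho\|^2=O(N/\log n)$.
\item \textit{Every set $U$ of $k\le N/2$ lines has $A^0$-weight at least $ck$ to its complement.} Fix a small $c_2>0$. For $k\le c_2N$, the weight inside $U$ has mean $O(k^2/N)$, and it exceeds $c_1k/4$ with probability at most $(k/N)^{ck\log n}$. A union bound over the at most $(eN/k)^k$ sets of each size, together with the first property, settles this range. For $k>c_2N$, the weight of the cut has mean at least $cN$. It falls below half its mean with probability at most $e^{-cN\log n}$, and there are at most $2^N$ sets.
\end{enumerate}
Let $\mathcal T$ be the set of matrices with these properties. On $\mathcal T$ the graph is connected, and Cheeger's inequality gives
\begin{equation}\label{eq:cheeger}
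\sum_{i,j}A^0_{ij}(\psi_i-\psi_j)^2\ge c\min_x\|\psi-x\|^2 .
\end{equation}

\subsection{The correction to the scaling factors is bounded}
Let $R_0$ be a constant that bounds $|\log(\rho_a/d_a)|$ on $\mathcal T$, and let $R=2R_0+1$. For $Y\in\mathcal T$, let $\phi(Y)$ minimize
\[
\Phi(\phi)=\sum_{i,j}A^0_{ij}e^{\phi_i+\phi_j}-\langle\rho,\phi\rangle\quad\text{subject to}\quad|\phi_i+\phi_j|\le R\ \text{ for all }i,j .
\]
The problem is invariant under adding multiples of $\sigma$, and we normalize by $\langle\sigma,\phi\rangle=0$. Then $\|\phi\|_\infty\le2R$. By~\eqref{eq:cheeger}, $\Phi$ is strongly convex on the normalized feasible set, with a constant independent of $n$. Therefore $\|\phi\|\le C\|d-\rho\|=o(\sqrt N)$.

Choose $Z^a\in\mathcal T$ that agrees with $Y$ outside line $a$, as a function of the entries outside that line, whenever such a matrix exists. For $Y\in\mathcal T$, the gradients of the two objectives differ by $O(1)$ in norm. Strong convexity gives $\|\phi(Y)-\phi(Z^a)\|=O(1)$. Since $\|A^0_a\|=o(1)$,
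\[
\sum_bA^0_{ab}|\phi_b(Y)|\le\sum_bA^0_{ab}|\phi_b(Z^a)|+o(1).
\]
Given the entries outside line $a$, the sum on the right has weights $O(1/\log n)$ and mean $O(\|\phi(Z^a)\|_1/n)=o(1)$. By Chernoff's bound it is $o(1)$ with probability at least $1-n^{-2}$. So with probability tending to one, $\sum_bA^0_{ab}e^{\phi_b}=d_a+o(1)$ for all $a$ at once.

Now minimize $\Phi$ over the single coordinate $\phi_a$. This shows that $\phi_a$ is the projection of $\log(\rho_a/d_a)+o(1)$ onto the interval $\{x:|x+\phi_b|\le R\text{ for all }b\sim a\}$. The interval contains every coordinate of $\phi$ on the side of $a$, and one of these coordinates is $o(1)$. Hence $|\phi_a|\le R_0+o(1)$, and no constraint is active.

Thus $\phi$ is a critical point of $\Phi$, and $Y$ is scalable with weights $w_{ij}=w^0_{ij}e^{\phi_i+\phi_j}$. These are within a factor $e^R$ of $w^0_{ij}$. So $\hat\kappa=O((\log n)^{-1/2})$, and~\eqref{eq:cheeger} gives $\hat\alpha\ge c$. \qed

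\end{appendices}

\end{document}
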